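\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\newcommand \la{\lambda}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \Ker{\operatorname{Ker}}
\newcommand \Ric{\operatorname{Ric}}
\newcommand \ric{\operatorname{ric}}
\renewcommand \Re{\operatorname{Re}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \ad{\operatorname{ad}}
\newcommand \g{\mathfrak g}
\newcommand \n{\mathfrak n}
\newcommand \z{\mathfrak z}
\newcommand \ig{\mathfrak i}
\newcommand \jg{\mathfrak j}
\newcommand \bg{\bar{\mathfrak g}}
\newcommand \bn{\bar{\mathfrak n}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \ip{\<\cdot,\cdot\>}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Traces on ideals and negative Ricci curvature]{Traces on ideals and negative Ricci curvature of solvable Lie groups}
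\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolayevsky and Nikonorov determined which solvable Lie groups with an abelian, Heisenberg or standard filiform nilradical carry a left-invariant metric of negative Ricci curvature. We give one short proof for all three cases. The metric comes from Brouwer's fixed point theorem, by an argument that applies to any nilradical and assumes only that some element has positive trace on certain ideals.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The curvature of a left-invariant metric on a Lie group is determined by the Lie bracket and an inner product, so a condition on its sign should translate into algebra. For negative sectional curvature the translation was found by Heintze \cite{Hei}. Positive Ricci curvature is understood by \cite{Mil, Ber}, and Ricci-flat homogeneous spaces are flat by \cite{AK}.

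Negative Ricci curvature is harder, even for solvable groups. It does not occur on the unimodular ones \cite{DM}. Nikolayevsky and Nikonorov \cite{NN} asked on which solvable groups it does occur, and gave the answer for three families of nilradicals. We derive their results from a single theorem.

All Lie algebras below are real, finite-dimensional and nonzero. Let $\g$ be solvable, with nilradical $\n$. Put $\n^0=\g$, $\n^1=\n$ and $\n^{k+1}=[\n,\n^k]$ for $k\ge1$. These ideals satisfy $[\n^i,\n^j]\subset\n^{i+j}$, and so define a graded Lie algebra
\[
\bg=\bigoplus\nolimits_{k\ge0}\g_k,\qquad \g_k=\n^k/\n^{k+1},\qquad\text{with the nilpotent ideal }\ \bn=\bigoplus\nolimits_{k\ge1}\g_k .
\]
An element $Y\in\g$ acts on $\bg$ through its class in $\g_0$, which we also denote by $Y$. A subspace of $\bg$ is \emph{homogeneous} if it is the sum of its intersections with the $\g_k$. The \emph{mean curvature vector} $H$ of an inner product is defined by $\<H,X\>=\Tr\ad_X$.

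\begin{theorem}\label{t:trace}
Let $\g$ be a solvable Lie algebra.
\begin{enumerate}[{\rm (1)}]
\item If an inner product on $\g$ has $\Ric<0$, then $\Tr(\ad_H|_\jg)>0$ for every nonzero abelian ideal $\jg$ of $\g$.
\item Suppose that some $Y\in\g$ satisfies $\Tr(\ad_Y|_\jg)>0$ for every nonzero homogeneous ideal $\jg$ of $\bg$ contained in $\bn$. Then $\g$ has an inner product with $\Ric<0$.
\end{enumerate}
\end{theorem}

The next three theorems are the results of \cite{NN}, numbered as in that paper.

\begin{theorem}\label{t:neg}
Let $\z$ denote the centre of the nilradical $\n$ of a solvable Lie algebra $\g$.
\begin{enumerate}[{\rm (1)}]
\item For $\g$ to have an inner product with $\Ric<0$, it is necessary that some $Y\in\g$ with $\Tr\ad_Y>0$ act on $\z$ with spectrum in the open right half-plane.
\item It is sufficient that some $Y\in\g$ act on $\n$ with spectrum in the open right half-plane.
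\end{enumerate}
\end{theorem}

\begin{corollary*}
When $\n$ is abelian, the condition in Theorem~\ref{t:neg}(2) is necessary and sufficient.
\end{corollary*}

The \emph{Heisenberg algebra} of dimension $2p+1$, $p\ge1$, has centre $\z=\br Z$ and bracket $[X,X']=\omega(X+\z,X'+\z)Z$, where $\omega$ is a symplectic form on the quotient by $\z$. If it is the nilradical of $\g$, then each $Y\in\g$ acts on $\z$ by a scalar $\la(Y)$ and on $\n/\z$ by an operator $\Phi(Y)$. Let $d_1(Y),\dots,d_{2p}(Y)$ be the eigenvalues of $\Phi(Y)$, with multiplicities.

\begin{theorem}\label{t:heis}
Let $\g$ be solvable with a Heisenberg nilradical. An inner product with $\Ric<0$ exists on $\g$ exactly when some $Y\in\g$ satisfies
\begin{equation}\label{eq:heis}
\la(Y)+\sum\nolimits_{i:\,\Re d_i(Y)<0}\Re d_i(Y)>0 .
\end{equation}
\end{theorem}

The \emph{standard filiform algebra} $L_l$, $l\ge4$, has a basis $X_1,\dots,X_l$ whose only nonzero brackets, up to order, are $[X_1,X_k]=X_{k+1}$ for $2\le k<l$. If it is the nilradical of $\g$, then its centre $\br X_l$ and the centraliser $\ig=\Span(X_2,\dots,X_l)$ of $[\n,\n]$ in $\n$ are abelian ideals of $\g$. Let $\la(Y)$ and $\iota(Y)$ be the traces of $\ad_Y$ on $\br X_l$ and on $\ig$.

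\begin{theorem}\label{t:fili}
Let $\g$ be solvable with nilradical $L_l$, $l\ge4$. An inner product with $\Ric<0$ exists on $\g$ exactly when $\la$ and $\iota$ are both positive at some $Y\in\g$.
\end{theorem}

The shortest proof of the necessity statements that we know is due to Li \cite[Lemma~2.3 and Theorem~3.4]{Li}. Theorem~\ref{t:trace}(1) and its applications below are Li's argument, included for completeness. Special cases of the same trace estimate appear in \cite{NN, Nik}.

The new part is Theorem~\ref{t:trace}(2), which gives all the sufficiency statements. In \cite{NN} these require three separate constructions. They use a real form of Lie's theorem, a theorem of Richardson on orbit closures, normal forms of Hamiltonian matrices, a reduction of the rank and a computation of a convex hull. Li quotes the Heisenberg and filiform constructions from \cite{NN}. Der\'e and Lauret \cite{DL} developed another approach, for extensions by one diagonalisable derivation, based on the convexity properties of the moment map. It was continued in \cite{LW} and applied to the Heisenberg and filiform algebras in \cite{Gut}. The proof below needs none of these tools, and it treats all ranks, Jordan blocks and nonreal eigenvalues at once. Unlike the constructions of \cite{NN}, it does not give the metric explicitly.

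Several ingredients are borrowed. Lemma~\ref{l:deg} is a case of the degeneration principle \cite[Proposition~1]{NN}, which goes back to \cite{Hei, Mil}. The perturbation in Lemma~\ref{l:graded} plays the role of \cite[Lemma~2]{NN}. Formula \eqref{eq:trace} is the familiar moment map form of the Ricci curvature (see \cite{DL}). Its monotonicity along rays of metrics is the convexity of Kempf and Ness \cite{KN}, and testing traces on subobjects is the idea of King's stability criterion \cite{Kin}. The fixed point step is the lemma of Hartman and Stampacchia \cite{HS}. What we use of these is proved below.

After the preliminaries in Section~\ref{s:pre}, Theorem~\ref{t:trace} is proved in Section~\ref{s:trace} and applied in Sections~\ref{s:abelian}--\ref{s:fili}. Section~\ref{s:q} contains two questions.

\section{Preliminaries}
\label{s:pre}

We use two standard consequences of Lie's theorem: in a solvable Lie algebra $\g$, the nilradical contains $[\g,\g]$, and it consists precisely of the $X$ for which $\ad_X$ is nilpotent. In particular, $\g_0=\g/\n$ is abelian.

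\subsection{The Ricci curvature}

Let $\{E_i\}$ be an orthonormal basis of a metric Lie algebra and let $B$ be the Killing form. The Ricci curvature is the quadratic form \cite[7.38]{Bes}
\begin{equation}\label{eq:ric}
\ric(X)=-\<[H,X],X\>-\tfrac12B(X,X)-\tfrac12\sum\nolimits_i\|[X,E_i]\|^2+\tfrac14\sum\nolimits_{i,j}\<[E_i,E_j],X\>^2 .
\end{equation}
Let $W$ be a symmetric operator whose image lies in a nilpotent ideal. Choose the basis so that $WE_i=w_iE_i$, and put $c_{ijk}=\<[E_i,E_j],E_k\>$. Then $B(E_k,E_k)=0$ whenever $w_k\ne0$, and $c_{ijk}^2=c_{jik}^2$. Hence \eqref{eq:ric} gives
\begin{equation}\label{eq:trace}
\sum\nolimits_k w_k\ric(E_k)=-\Tr(W\ad_H)+\tfrac14\sum\nolimits_{i,j,k}(w_k-w_i-w_j)\,c_{ijk}^2 .
\end{equation}

\subsection{The graded algebra}

\begin{lemma}\label{l:deg}
If $\bg$ has an inner product with $\Ric<0$, then so does $\g$.
\end{lemma}

\begin{proof}
Identify each $\g_k$ with a complement of $\n^{k+1}$ in $\n^k$, so that $\g=\bg$ as vector spaces. For $t>0$, let $T$ act on $\g_k$ by $t^k$. The bracket $T^{-1}[T\,\cdot,T\,\cdot]$ is isomorphic to that of $\g$. Its component $\g_i\times\g_j\to\g_k$ is $t^{i+j-k}$ times the original one, which vanishes unless $k\ge i+j$. So it tends to the bracket of $\bg$ as $t\to\infty$. For a fixed inner product, \eqref{eq:ric} is continuous in the bracket, and the claim follows.
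\end{proof}

Call a symmetric bilinear form on $\bg$ \emph{graded} if the $\g_k$ are mutually orthogonal. For a graded inner product we have $H\in\g_0$, because $\Tr\ad_X=0$ for $X\in\bn$.

\begin{lemma}\label{l:graded}
Suppose that, for some graded inner product on $\bg$, the form $\ric$ is negative definite on each $\g_k$ with $k\ge1$. Then $\bg$ has an inner product with $\Ric<0$.
\end{lemma}

\begin{proof}
Take any graded inner product and a homogeneous orthonormal basis. The polarisation of \eqref{eq:ric} is
\[
-\<(\ad_H)^{\mathrm{sym}}X,X'\>-\tfrac12\Tr(\ad_X\ad_{X'})-\tfrac12\Tr(\ad_X^t\ad_{X'})
+\tfrac14\sum\nolimits_{i,j}\<[E_i,E_j],X\>\<[E_i,E_j],X'\>,
\]
where $A^{\mathrm{sym}}=\frac12(A+A^t)$. If $X$ and $X'$ have different degrees, all four terms vanish: $\ad_H$ preserves degrees, the two products under the traces have nonzero degree, and each $[E_i,E_j]$ is homogeneous. So the Ricci form is graded. If $X=X'\in\g_0$, the first and last terms vanish and $\ric(X)=-\|(\ad_X)^{\mathrm{sym}}\|^2$. It remains to perturb the given inner product, keeping it graded, so that $\ad_X$ is skew-symmetric for no nonzero $X\in\g_0$.

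Let $\chi_1,\dots,\chi_r\colon\g_0\to\bc$ be the joint eigenvalues of the commuting operators $\ad_X$, $X\in\g_0$, on $\bn\otimes\bc$. Choose a homogeneous joint eigenvector $v_\alpha$ for each $\chi_\alpha$, and extend forms $\bc$-bilinearly. Each equation $\<v_\alpha,v_\alpha\>=0$ defines a proper subspace of the space of graded forms. After a small perturbation, which preserves the hypothesis, we may therefore assume that $\<v_\alpha,v_\alpha\>\ne0$ for all $\alpha$. If $\ad_X$ is now skew-symmetric, then $0=\<[X,v_\alpha],v_\alpha\>=\chi_\alpha(X)\<v_\alpha,v_\alpha\>$, so every $\chi_\alpha(X)$ is zero. A representative of $X$ in $\g$ then acts nilpotently on every $\n^k/\n^{k+1}$, so it lies in $\n$, and $X=0$.
\end{proof}

\section{Traces on ideals: proof of Theorem 1}
\label{s:trace}

\begin{proof}
(1) Apply \eqref{eq:trace} to the orthogonal projection $W$ onto $\jg$. Since $\jg$ is an abelian ideal, $c_{ijk}\ne0$ implies $w_k\ge w_i+w_j$. Hence $0>\sum_kw_k\ric(E_k)\ge-\Tr(\ad_H|_\jg)$.

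\smallskip
(2) We find an inner product on $\bg$ that satisfies the hypothesis of Lemma~\ref{l:graded}. Lemmas~\ref{l:graded} and~\ref{l:deg} then complete the proof.

\smallskip
\textbf{A family of metrics.} Put $\tau(X)=\Tr\ad_X$ for $X\in\bg$. The assumption with $\jg=\bn$ gives $\tau(Y)>0$. Fix a graded inner product $\ip$ on $\bg$ with $Y\perp\Ker\tau$ and $\|Y\|^2=\tau(Y)$. Then $H=Y$, both for $\ip$ and for every graded inner product that agrees with it on $\g_0$.

Let $\Delta$ be the compact convex set of positive semidefinite symmetric operators $W$ on $\bg$ that have trace $1$, preserve every $\g_k$ and vanish on $\g_0$. For $s\ge0$ and $W\in\Delta$, let $\ric_{s,W}$ be the Ricci curvature of the graded inner product $\<e^{-2sW}\cdot,\cdot\>$. Define a symmetric operator $P_s(W)$, continuous in $W$, by
\[
\<P_s(W)X,X\>=\ric_{s,W}(e^{sW}X).
\]
Take an eigenbasis $E_i$ of $W$, orthonormal for $\ip$, with $w_i$ and $c_{ijk}$ as in \eqref{eq:trace}. The vectors $e^{sw_i}E_i$ are orthonormal for the new inner product, and their structure constants are $e^{s(w_i+w_j-w_k)}c_{ijk}$. So \eqref{eq:trace} reads
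\begin{equation}\label{eq:psi}
\Tr(P_s(W)W)=-\Tr(W\ad_Y)+\tfrac14\sum\nolimits_{i,j,k}(w_k-w_i-w_j)\,e^{2s(w_i+w_j-w_k)}c_{ijk}^2 .
\end{equation}
Denote this quantity by $\psi_s(W)$. It is nonincreasing in $s$, because $-xe^{2sx}$ is nonincreasing in $s$ for every real $x$.

\smallskip
\textbf{For large $s$, the function $\psi_s$ is negative on $\Delta$.} Fix $W\in\Delta$ and let $s\to\infty$. If $w_k<w_i+w_j$ for some $c_{ijk}\ne0$, then $\psi_s(W)\to-\infty$. Otherwise $\psi_s(W)\to-\Tr(W\ad_Y)$, and $c_{ijk}\ne0$ implies $w_k\ge w_i+w_j\ge w_j$. In this case, for each $t>0$, the homogeneous subspace $\jg_t=\Span(E_j: w_j\ge t)\subset\bn$ is an ideal of $\bg$, and it is nonzero for small $t$. The operator $W$ is the integral over $t>0$ of the orthogonal projections onto the $\jg_t$. By the assumption,
\begin{equation}\label{eq:int}
\Tr(W\ad_Y)=\int_0^\infty\Tr(\ad_Y|_{\jg_t})\,dt>0 .
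\end{equation}
In both cases $\psi_s(W)<0$ for large $s$. The open sets $\{\psi_s<0\}$ thus increase with $s$ and cover the compact set $\Delta$, so one of them equals $\Delta$. Fix such an $s$ and write $P=P_s$.

\smallskip
\textbf{The fixed point.} Give the space of symmetric operators the inner product $\Tr(AA')$, and let $\pi$ be the nearest-point projection onto $\Delta$. Brouwer's theorem says that a continuous map of a nonempty compact convex subset of a Euclidean space to itself has a fixed point. Hence $W_0=\pi(W_0+P(W_0))$ for some $W_0\in\Delta$. As $\Delta$ is convex, this means that $\Tr\big(P(W_0)(W-W_0)\big)\le0$ for all $W\in\Delta$. Taking for $W$ the orthogonal projection onto the line through a unit vector $X\in\g_k$, $k\ge1$, we get
\[
\ric_{s,W_0}(e^{sW_0}X)=\Tr(P(W_0)W)\le\Tr(P(W_0)W_0)=\psi_s(W_0)<0 .
\]
Since $e^{sW_0}$ maps $\g_k$ onto itself, $\ric_{s,W_0}$ is negative definite on each $\g_k$ with $k\ge1$.
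\end{proof}

\section{Abelian nilradical and the proof of Theorem 2}
\label{s:abelian}

\begin{proof}
(1) We show that $Y=H$ works. The centre $\z$ is a nonzero abelian ideal of $\g$, so $H\ne0$ by Theorem~\ref{t:trace}(1), and $\Tr\ad_H=\|H\|^2>0$. The operators $\ad_X|_\z$, $X\in\g$, commute, because $[\g,\g]\subset\n$ acts trivially on $\z$. Hence the largest $\ad_H$-invariant subspace of $\z$ on which all eigenvalues have nonpositive real part is an abelian ideal of $\g$. The trace of $\ad_H$ on it is nonpositive, so it is zero by Theorem~\ref{t:trace}(1).

(2) The operator $\ad_Y$ has the same eigenvalues on $\bn$ as on $\n$. Its trace on every nonzero invariant subspace of $\bn$ is therefore positive, and Theorem~\ref{t:trace}(2) applies.
\end{proof}

The Corollary is the case $\z=\n$.

\section{Heisenberg nilradical: proof of Theorem 3}
\label{s:heis}

\begin{proof}
\textbf{Sufficiency.} Here $\g_1=\n/\z$ and $\g_2=\z$. Since $\omega$ is nondegenerate, every nonzero homogeneous ideal of $\bg$ in $\bn$ has the form $U\oplus\z$, with $U\subset\n/\z$ invariant under $\Phi(Y)$. The trace of $\ad_Y$ on it is $\la(Y)$ plus the sum of some of the numbers $\Re d_i(Y)$. This is positive by \eqref{eq:heis}, and Theorem~\ref{t:trace}(2) applies.

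\smallskip
\textbf{Necessity.} Theorem~\ref{t:trace}(1) with $\jg=\z$ gives $\la(H)>0$. Let $U\subset\n/\z$ be the largest $\Phi(H)$-invariant subspace on which all eigenvalues have negative real part, and let $\jg$ be its preimage in $\n$. The operators $\Phi(X)$, $X\in\g$, commute, because $[\g,\g]\subset\n$ acts trivially on $\n/\z$. So $\jg$ is an ideal of $\g$. As $\ad_H$ is a derivation,
\[
\omega(u,v)=e^{-t\la(H)}\,\omega(e^{t\Phi(H)}u,e^{t\Phi(H)}v),
\]
and for $u,v\in U$ the right-hand side tends to $0$ as $t\to\infty$. Thus $\jg$ is abelian. The inequality $\Tr(\ad_H|_\jg)>0$ of Theorem~\ref{t:trace}(1) is \eqref{eq:heis} with $Y=H$.
\end{proof}

\section{Filiform nilradical: proof of Theorem 4}
\label{s:fili}

\begin{proof}
\textbf{Sufficiency.} Here $\bn=L_l$, with $\g_1=\Span(X_1,X_2)$ and $\g_k=\br X_{k+1}$ for $2\le k<l$. The subspaces $\ig_k=\Span(X_k,\dots,X_l)$ are ideals of $\g$, since $\ig_2=\ig$ and $\ig_k=\n^{k-1}$ for $k\ge3$. Let $Y$ act on $\n/\ig$ by the scalar $a$, and on $\ig_k/\ig_{k+1}$ by the scalar $b_k$, where $2\le k\le l$ and $\ig_{l+1}=0$. Applying $\ad_Y$ to $[X_1,X_k]=X_{k+1}$ gives $b_{k+1}=b_k+a$. Put $\sigma_k=b_k+\dots+b_l$. The assumption says that $b_l>0$ and $\sigma_2>0$.

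A nonzero homogeneous ideal of $\bg$ in $\bn$ is either $\Span(X_k,\dots,X_l)$ with $k\ge3$, or $U\oplus\Span(X_3,\dots,X_l)$ with $U\subset\g_1$ nonzero and $\ad_Y$-invariant. The eigenvalues of $\ad_Y$ on $\g_1$ are $a$ and $b_2$. So the trace of $\ad_Y$ on the ideal is one of the numbers
\[
\sigma_2,\ \dots,\ \sigma_l,\qquad \sigma_2+a,\qquad \sigma_3+a .
\]
If $a\ge0$, the $b_k$ are nondecreasing, so the mean of $b_k,\dots,b_l$ is at least the mean of $b_2,\dots,b_l$, which is positive. If $a<0$, then $b_k\ge b_l>0$ for all $k$, and $b_{l-1}+a=b_l>0$, where $l-1\ge3$. In both cases all the listed numbers are positive, and Theorem~\ref{t:trace}(2) applies.

\smallskip
\textbf{Necessity.} Theorem~\ref{t:trace}(1), applied to the abelian ideals $\br X_l$ and $\ig$, gives $\la(H)>0$ and $\iota(H)>0$.
\end{proof}

\section{Open questions}
\label{s:q}

Both questions concern the gap between the two parts of Theorem~\ref{t:trace}.

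\begin{enumerate}
\item Sections~\ref{s:abelian}--\ref{s:fili} show that, for an abelian, Heisenberg or standard filiform nilradical, a metric with $\Ric<0$ exists as soon as some element has positive trace on every nonzero abelian ideal. For which other nilradicals is this true?

\item The ideals in \eqref{eq:int} satisfy $[\jg_t,\jg_u]\subset\jg_{t+u}$, and only the positivity of the integral was used. Consider all decreasing families $(\jg_t)_{t>0}$ of ideals of $\g$ itself, contained in $\n$, which have this property, are nonzero for small $t$ and vanish for large $t$. Suppose that some $Y\in\g$ satisfies $\Tr\ad_Y>0$ and $\int_0^\infty\Tr(\ad_Y|_{\jg_t})\,dt>0$ for every such family. Must $\g$ have an inner product with $\Ric<0$? This is a variant of the last question of \cite{NN}.
\end{enumerate}

\end{document}
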